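# Monte Carlo approximation of FBSDEs with polynomial growth drivers at quasi-polynomial cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of solving decoupled forward–backward stochastic differential equations (FBSDEs) whose driver is monotone and of polynomial growth in $Y$, and Lipschitz in $Z$. Suppose that the forward process has $d$ components, the backward process has $k$, and the data have size polynomial in $d$. We construct a randomized algorithm that reaches root mean square accuracy $\varepsilon$ in $\exp(Ck^5\log^{12}(2d/\varepsilon))$ operations. For every fixed $k$, this excludes exponential growth in $d$ on the whole class. No boundedness, smoothness, ellipticity or comparison principle is assumed.

The result follows from a theorem of independent interest. A chain of $N$ conditional expectations, alternating with arbitrary random nonexpansive maps of $\mathbb R^k$, can be computed by a simulation whose depth of nesting is polynomial in $k$ and $\log(N/\varepsilon)$.

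## 1. Introduction

Much is known about the time discretization of the system

$$X_t=x_0+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,\tag{1.1}$$

$$Y_t=g(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\tag{1.2}$$

with $X_t\in\mathbb R^d$ and $Y_t\in\mathbb R^k$. Lipschitz drivers were treated by Bouchard and Touzi (2004) and Zhang (2004). Monotone drivers of polynomial growth were treated by Lionnet, dos Reis and Szpruch (2015), cited below as [LRS]. The second class contains the reaction terms of the Allen–Cahn and FitzHugh–Nagumo equations. The aim behind [LRS] was a black-box Monte Carlo method for such reaction–diffusion PDEs, through the nonlinear Feynman–Kac formula.

A time discretization does not yet provide such a method, because it leaves $N$ nested conditional expectations to compute. Regression needs, in the worst case, a basis of size exponential in $d$. Plain nested simulation has a cost exponential in $N$.

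Multilevel Picard methods avoid both obstacles for Lipschitz drivers independent of $Z$ [Hutzenthaler et al. (2020, 2021)]. They also apply to Allen–Cahn equations whose solutions are bounded uniformly in $d$ [Beck et al. (2020)]. Beretti et al. (2026) recently obtained polynomial cost for scalar semilinear heat equations with gradient-dependent nonlinearities. Their Theorem 1.1 assumes that the nonlinearity and its gradient have dimension-free Lipschitz constants on the relevant ball.

For nested expectations, Beck, Jentzen and Kruse (2020) obtain polynomial cost when each step is a small Lipschitz perturbation of the identity. Syed and Wang (2023) treat a fixed number of nestings. For optimal stopping, Chen and Goldberg (2018) showed that a depth of nesting of order $1/\varepsilon$ suffices, whatever the horizon.

Picard-type estimates are exponential in the two-sided Lipschitz constant of $f$ in $y$. For a polynomial driver with unbounded data, that constant is in general a power of $d$, even after truncation. The equation itself is stable thanks to the one-sided constant alone. We ask whether this one-sided constant also governs the cost of solving it.

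### A motivating example

With a monotone driver, a stable scheme takes the form

$$U_N=0,\qquad U_i=\mathbb E_i[\phi_i(U_{i+1})],\tag{1.3}$$

where the $\phi_i$ are random nonexpansive maps. One may try to replace each conditional expectation by the subtraction of an approximate martingale increment, and then solve (1.3) along one path.

This fails even when the martingale is almost exact. Take independent symmetric signs $s_1,\dots,s_N$ and

$$\phi_i(v)=s_{i+1}\min\{|v|+1/N,\,1\}.$$

Then $U\equiv0$, and the martingale part has total variance $1/N$. Yet the pathwise recursion $y_N=0$, $y_i=\phi_i(y_{i+1})$ gives $y_i=s_{i+1}(N-i)/N$. Hence $|y_0|=1$ on every path. The pathwise solution sees the next sign, so the noise adds up instead of cancelling. Our method penalizes this use of the future.

### Our contribution

- We prove that (1.3) can be solved in $\mathbb R^k$ at cost $\exp(Ck^5\log^{11}(2kN/\varepsilon))$, for arbitrary nonexpansive maps and arbitrary simulable noise (Theorem 4.2).

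- We deduce a quasi-polynomial cost bound for the class of FBSDEs discretized in [LRS], including systems, $Z$-dependent drivers and degenerate diffusions (Theorem 4.1). The local Lipschitz constant of the driver enters only through a power of its logarithm in the exponent. To our knowledge, the bounds previously available for this class are exponential in a power of $d$.

- We give a short path regularity estimate for $Z$ whose constant is polynomial in the dimension (Proposition 3.1).

The cost is quasi-polynomial and not polynomial, and we prove no lower bound. The algorithm is a complexity result and is not meant for implementation as it stands.

Several ingredients are borrowed. Pathwise recursions with martingale corrections come from Rogers (2002), Haugh and Kogan (2004) and Bender, Schweizer and Zhuo (2017). They were iterated by Bender, Gärtner and Schweizer (2016). Our update of the martingale resembles progressive hedging [Rockafellar and Wets (1991)]. Lemma 5.4 adapts the halving algorithm [Littlestone (1988)] and the idea of indexing predictors by their mistakes [Ben-David, Pál and Shalev-Shwartz (2009)]. Lemma 5.1(iii) is a chaining argument in the sense of Dudley. The time discretization is a variant of the projected scheme of Lionnet, dos Reis and Szpruch (2016), with Picard iteration in $Z$ as in Bender and Denk (2007).

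Section 2 fixes the setting and Section 3 treats path regularity. Section 4 states the main results and analyzes the time discretization. Section 5 proves the theorem on nested expectations, and Section 6 applies it to the FBSDE.

## 2. Preliminaries

### 2.1. Notation

$W$ is a $d$-dimensional Brownian motion. We write $|\cdot|$ for the Euclidean or Frobenius norm, $|\cdot|_p$ for the $\ell^p$ norm, and $^*$ for the transpose. The map $\Pi_R$ is the projection onto the closed Euclidean ball of radius $R$ centred at $0$. *Nonexpansive* means 1-Lipschitz for $|\cdot|$.

Cost is counted in the real number model. An arithmetic operation, a power, a comparison, a standard Gaussian draw, and an evaluation of $b,\sigma,f$ or $g$ each cost one unit. All cost bounds hold for every outcome of the random draws.

### 2.2. Setting

Fix $T>0$ and $L,m\ge1$, and let $K\ge d+k+|x_0|$. We assume the following for all values of the arguments.

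**(HX)** $|b(t,0)|+|\sigma(t,0)|\le K$, and for $\varphi\in\{b,\sigma\}$,

$$|\varphi(t,x)-\varphi(t',x')|\le L|x-x'|+K(1+|x|)|t-t'|^{1/2}.$$

**(HY)** $|g(0)|+|f(t,0,0,0)|\le K$, $g$ is $K$-Lipschitz, and

$$\langle y-y',f(t,x,y,z)-f(t,x,y',z)\rangle\le L|y-y'|^2,$$

$$\begin{aligned}|f(t,x,y,z)-f(t',x',y',z')|\le{}& K\big(|t-t'|^{1/2}+|x-x'|\big)+L|z-z'|\\&+K(1+|y|+|y'|)^{m-1}|y-y'|.\end{aligned}$$

These are assumptions (HX0) and (HY0$_{\rm loc}$) of [LRS], with the constants sorted into two groups. We regard $L,T,m$ as fixed, while $K$ may be large.

Outside Section 5, $C$ denotes a constant depending only on $L,T,m$. Since $K\ge2$, constant factors can be absorbed into $K^C$.

### 2.3. Basic results

System (1.1)–(1.2) has a unique square integrable solution, and $Y_t=u(t,X_t)$ for a deterministic continuous function $u$. See Pardoux (1999), or Theorem 2.2 and Corollary 2.4 in [LRS]. Put $h=T/N$, $t_i=ih$ and $\Delta W_i=W_{t_{i+1}}-W_{t_i}$, and let $(X_i)$ be the Euler scheme for $X$.

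**Lemma 2.1.** *For every $q\ge2$ depending only on $m$,*

$$\big\|\sup_t|X_t|\big\|_{L^q}\le K^C,\qquad \|X_t-X_s\|_{L^2}\le K^C|t-s|^{1/2},\qquad \|X_{t_i}-X_i\|_{L^2}\le K^Ch^{1/2}.$$

*Moreover, $u(t,\cdot)$ is $K^C$-Lipschitz, $|u(t,x)|\le K^C(1+|x|)$, and $\mathbb E\int_0^T|Z_s|^2ds\le K^C$.*

*Proof.* These are the standard estimates, and only their constants need attention. For $X$, the Burkholder–Davis–Gundy constants are dimension-free, and $K$ does not enter the exponent in Gronwall's lemma.

For $Y$, put $c=2L^2+2L+1$. Assumption (HY) gives

$$2\langle y,f(t,x,y,z)\rangle\le c|y|^2+\tfrac12|z|^2+K^2(1+|x|)^2,$$

$$2\langle y-y',f(t,x,y,z)-f(t,x',y',z')\rangle\le c|y-y'|^2+\tfrac12|z-z'|^2+K^2|x-x'|^2.$$

Apply Itô's formula to $e^{cs}|Y_s|^2$ and to $e^{cs}|Y_s-Y'_s|^2$, for solutions started from $(t,x)$ and $(t,x')$. ∎

### 2.4. Examples

Suppose each component of $f$ depends on $z$ only through the corresponding row. Then $u$ is a viscosity solution of

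$$\partial_tu+\mathcal Lu+f(t,x,u,\nabla u\,\sigma)=0,\qquad u(T,\cdot)=g,$$

where $\mathcal L$ is the generator of $X$ [Pardoux (1999), Theorem 3.2]. Two examples are:

- the FitzHugh–Nagumo driver $(y_1-y_1^3+y_2,\ y_1-y_2)+s(x)$;
- the Ginzburg–Landau driver $y-|y|^2y+Ay+s(x)$, with $A$ skew-symmetric.

In both, the source $s$ and the terminal function $g$ may be unbounded. Their Lipschitz constants, and the norm of $A$, may grow polynomially with $d$.

## 3. Path regularity with explicit constants

Put $\bar Z_i=h^{-1}\mathbb E\big[\int_{t_i}^{t_{i+1}}Z_s\,ds\,\big|\,\mathcal F_{t_i}\big]$. Theorem 3.5 of [LRS] gives order $h$ in (3.1) below, with a constant whose dependence on $d$ is not specified. We need control of that dependence, and can afford a lower order.

**Proposition 3.1.** *We have $|Z_t|\le K^C(1+|X_t|)$, $dt\otimes d\mathbb P$-a.e. If $N$ is a perfect square, then*

$$\sum_{i<N}\mathbb E\int_{t_i}^{t_{i+1}}|Z_s-\bar Z_i|^2ds\le K^Ch^{1/2}.\tag{3.1}$$

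*Proof.* Split $[0,T]$ into $n$ intervals $[\tau,\tau+H]$, with $H=T/n$. On each of them set

$$\Psi(w)=u\big(\tau+H,\ X_\tau+\sigma(\tau,X_\tau)w\big),\qquad G=\Psi(W_{\tau+H}-W_\tau).$$

Lemma 2.1 gives $\|Y_{\tau+H}-G\|_{L^2}\le K^CH$ and $|\nabla\Psi|\le K^C(1+|X_\tau|)$. By the Clark–Ocone formula,

$$G=\mathbb E[G|\mathcal F_\tau]+\int_\tau^{\tau+H}Z^{(n)}_s\,dW_s,\qquad Z^{(n)}_s=\mathbb E[\nabla\Psi(W_{\tau+H}-W_\tau)|\mathcal F_s].$$

Write $f_s=f(s,X_s,Y_s,Z_s)$. The integral $\int_\tau^{\tau+H}(Z-Z^{(n)})\,dW$ is obtained by centring $Y_{\tau+H}-G+\int_\tau^{\tau+H}f_s\,ds$ conditionally on $\mathcal F_\tau$. Since $\mathbb E\int_0^T|f_s|^2ds\le K^C$, Itô's isometry and summation over $\tau$ give

$$\mathbb E\int_0^T|Z_s-Z^{(n)}_s|^2ds\le K^CH.$$

Letting $n\to\infty$ along a subsequence proves the pointwise bound.

Now take $N=n^2$. On each coarse interval, $Z^{(n)}$ is a martingale bounded in $L^2$ by $K^C$. Freezing it at the points $t_i$ therefore produces an integrated squared error of at most $K^Ch$ per coarse interval. As $\bar Z_i$ is the best $\mathcal F_{t_i}$-measurable approximation of $Z$ on $[t_i,t_{i+1}]$, the left side of (3.1) is at most $K^C(H+nh)\le K^Ch^{1/2}$. ∎

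It follows that the moments of $Y_t$, $Z_t$ and $f_t$ of any order depending only on $m$ are at most $K^C$, for a.e. $t$. It also follows that $\|Y_t-Y_s\|_{L^4}\le K^C|t-s|^{1/2}$.

## 4. Numerical discretization and main results

### 4.1. Main results

For approximations $(\tilde Y_i,\tilde Z_i)_{i<N}$, define

$$\mathrm{ERR}^2=\max_{i<N}\mathbb E|Y_{t_i}-\tilde Y_i|^2+\sum_{i<N}\mathbb E\int_{t_i}^{t_{i+1}}|Z_s-\tilde Z_i|^2ds.$$

**Theorem 4.1.** *Assume (HX) and (HY), and let $\varepsilon\in(0,1)$. There are $N\le(K/\varepsilon)^C$ and an algorithm that computes $(\tilde Y_i,\tilde Z_i)_{i<N}$ from the increments $\Delta W_i$ and independent auxiliary draws, such that*

$$\mathrm{ERR}\le\varepsilon,\qquad \mathrm{cost}\le\exp\big(Ck^5\log^{12}(K/\varepsilon)\big).$$

*The algorithm accesses $b,\sigma,f,g$ only through point evaluations.*

In particular, $\tilde Y_0$ approximates $u(0,x_0)$. If $K$ is polynomial in $d$ and $k$ is fixed, the cost is $\exp(O(\log^{12}(2d/\varepsilon)))$. The class is then free of the curse of dimensionality in the sense of Novak and Woźniakowski (2008), that is, of exponential growth in $d$. The same conclusion holds if $k\le d^\gamma$ with $\gamma<1/5$.

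To state the second result, let $\omega=(\omega_0,\dots,\omega_N)$ be independent random elements. Put $\mathcal F_i=\sigma(\omega_0,\dots,\omega_i)$ and $\mathbb E_i=\mathbb E[\,\cdot\,|\mathcal F_i]$. We call $(\phi_i)_{i<N}$ *admissible with cost $\mathcal C\ge1$* if:

- each $\phi_i$ is an $\mathcal F_{i+1}$-measurable nonexpansive map from $\mathbb R^k$ into its closed unit ball;
- drawing $\omega$ costs at most $\mathcal C$;
- computing $\phi_i(v)$ from $\omega$, $i$ and $v$ costs at most $\mathcal C$.

An *enlargement* of $\omega$ attaches to each $\omega_i$ some auxiliary variables, independent of $\omega$ and independent across $i$. It does not change the solution of (1.3).

**Theorem 4.2.** *Let $(\phi_i)$ be admissible with cost $\mathcal C$, let $U$ solve (1.3), and let $\varepsilon\in(0,1)$. There are an enlargement of $\omega$ and a process $\tilde U$, adapted to the enlarged filtration, such that*

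$$\mathbb E\max_{i<N}|\tilde U_i-U_i|^2\le\varepsilon^2.$$

*Drawing the enlarged sequence and computing $\tilde U$ from it costs at most*

$$\mathcal C\exp\big(Ck^5\log^{11}(2kN/\varepsilon)\big),$$

*where $C$ is an absolute constant.*

### 4.2. Resampling

We use one kind of enlargement. Attach to each $\omega_i$ a batch $\omega^{i,1},\dots,\omega^{i,M}$ of independent copies of the whole sequence $\omega$. Denote the enlarged filtration by $(\mathcal F'_i)$. For $V=V(\omega)$, set

$$\hat{\mathbb E}_iV=\frac1M\sum_{l=1}^MV(\omega_0,\dots,\omega_i,\omega^{i,l}_{i+1},\dots,\omega^{i,l}_N).\tag{4.1}$$

Define $\check{\mathbb E}_iV$ by the same formula, with $\omega^{i+1,l}$ in place of $\omega^{i,l}$.

Given $\omega$, the terms of either sum are i.i.d., with the conditional law of $V$ given $\mathcal F_i$. The variable $\hat{\mathbb E}_iV$ is $\mathcal F'_i$-measurable. The variable $\hat{\mathbb E}_{i+1}V-\check{\mathbb E}_iV$ is $\mathcal F'_{i+1}$-measurable and has conditional mean exactly zero given $\mathcal F'_i$.

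### 4.3. The scheme with frozen $Z$

Let $N$ be a power of $4$ such that $h\le\min\{(16L^2)^{-1},(3^mK)^{-4}\}$, and put $R=h^{-1/(4m)}$. Start from the sequence with $\omega_0$ trivial and $\omega_{i+1}=\Delta W_i$, and allow any enlargement. In the analysis we also include the Brownian path up to $t_i$ in $\mathcal F_i$. This changes no conditional expectation used by the algorithm.

Given an adapted square integrable $\mathbb R^{k\times d}$-valued sequence $\zeta$, define

$$\psi_i(y)=\Pi_R\big(\Pi_Ry+hf(t_i,X_i,\Pi_Ry,\zeta_i)\big),$$

$$\mathcal Y_N=g(X_N),\qquad \mathcal Y_i=\mathbb E_i[\psi_i(\mathcal Y_{i+1})],\qquad \mathcal Z_i=h^{-1}\mathbb E_i[\psi_i(\mathcal Y_{i+1})\Delta W_i^*].\tag{4.2}$$

On the ball of radius $R$, the driver is Lipschitz in $y$ with constant $K(1+2R)^{m-1}\le h^{-1/2}$. Expanding the square and using monotonicity shows that $\psi_i$ is Lipschitz with constant

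$$(1+2Lh+h)^{1/2}\le\Gamma:=e^{(L+1)h}.$$

Put $w_i=e^{(16L^2+2L+2)t_i}$ and $\mathcal N(\zeta)=\sum_{i<N}w_ih\,\mathbb E|\zeta_i-\bar Z_i|^2$.

**Proposition 4.3.** *Both $\max_i\mathbb E|Y_{t_i}-\mathcal Y_i|^2$ and $\mathcal N(\mathcal Z)$ are at most $\frac14\mathcal N(\zeta)+K^Ch^{1/2}$.*

*Proof.* Write $\Delta_i=\int_{t_i}^{t_{i+1}}Z_s\,dW_s$ and

$$V_i=Y_{t_i}+\Delta_i=Y_{t_{i+1}}+\int_{t_i}^{t_{i+1}}f_s\,ds.$$

Since $\Pi_R$ is nonexpansive, $|V_i-\psi_i(Y_{t_{i+1}})|\le Lh|\zeta_i-\bar Z_i|+\gamma_i$, where

$$\gamma_i=|V_i-\Pi_RV_i|+|Y_{t_{i+1}}-\Pi_RY_{t_{i+1}}|+\int_{t_i}^{t_{i+1}}\big|f_s-f(t_i,X_i,\Pi_RY_{t_{i+1}},\bar Z_i)\big|\,ds.$$

We have $|v-\Pi_Rv|\le h^2|v|^{8m+1}$. Together with (HY), Hölder's inequality and the moment bounds above, this gives

$$\mathbb E\gamma_i^2\le K^Ch^3+Ch\,\mathbb E\int_{t_i}^{t_{i+1}}|Z_s-\bar Z_i|^2ds.$$

Hence $\sum_i\mathbb E\gamma_i^2/h\le K^Ch^{1/2}$, by (3.1).

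Let $D_i=Y_{t_i}-\mathcal Y_i$ and $\xi_i=\psi_i(\mathcal Y_{i+1})-\mathcal Y_i$. Then

$$D_i+(\Delta_i-\xi_i)=V_i-\psi_i(\mathcal Y_{i+1}),$$

and the two terms on the left are orthogonal in $L^2$. Young's inequality with parameter $16L^2h\le1$ yields

$$\mathbb E|D_i|^2+\mathbb E|\Delta_i-\xi_i|^2\le(1+16L^2h)\Gamma^2\,\mathbb E|D_{i+1}|^2+\frac h4\mathbb E|\zeta_i-\bar Z_i|^2+\frac{\mathbb E\gamma_i^2}{h}.$$

Multiply by $w_i$ and sum, using $w_i(1+16L^2h)\Gamma^2\le w_{i+1}$ and $\mathbb E|D_N|^2\le K^Ch$. This bounds both $\max_i\mathbb E|D_i|^2$ and $\sum_iw_i\mathbb E|\Delta_i-\xi_i|^2$ as claimed.

Finally, $\bar Z_i-\mathcal Z_i=h^{-1}\mathbb E_i[(\Delta_i-\xi_i)\Delta W_i^*]$. Bessel's inequality gives $h|\bar Z_i-\mathcal Z_i|^2\le\mathbb E_i|\Delta_i-\xi_i|^2$, with no factor of $d$. ∎

### 4.4. Plan of the proof of Theorem 4.2

We maintain an approximate martingale part for $U$, and a finite family of adapted processes that we call the *dictionary*. On each dyadic time block, some member of the dictionary is close to $U$. We do not need to know which one.

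The dictionary defines a norm in which martingale noise is small (Lemma 5.1). Penalizing with this norm makes the pathwise recursion accurate on every block (Lemma 5.3). The right endpoint of a block is unknown, but it lies in $\mathbb R^k$, so we can try every point of a grid.

The resulting trajectories depend on the future. One level of resampling converts them into a better adapted dictionary, whose size does not depend on the old one (Lemma 5.4). The same resampling improves the martingale (Lemma 5.6). Together, the two errors contract at a rate that is inverse polynomial in $k$ and $\log(N/\varepsilon)$.

## 5. Reducing the depth of nesting

In this section all constants are absolute. After appending zero maps, we may assume that $N=2^{\ell-1}\ge2$.

### 5.1. Setup

A *block* is a dyadic interval of $B_0=\{0,\dots,N-1\}$. There are $\ell$ generations of blocks and fewer than $2N$ blocks in all. We write $e(B)=1+\max B$. For sequences indexed by $B$, the symbols $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to the Euclidean structure of $(\mathbb R^k)^B$, and $|x|_B=\max_{i\in B}|x_i|$.

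Let $0<\delta\le1/(2kN)$ and $\lambda=\log(1/\delta)$. Put $\mathbb G=(\delta/\sqrt k)\mathbb Z^k\cap[-1,1]^k$. Every point of the unit ball is within $\delta$ of $\mathbb G$. With a large absolute constant $C_0$, define

$$\nu=\lceil\log_2(2|\mathbb G|\delta^{-2})\rceil,\qquad M=\lceil C_0kN^3|\mathbb G|^2\delta^{-4}\rceil,$$

$$A_*=1+2N|\mathbb G|(2kN+1)^\nu,\qquad p=\lceil\log_2(NA_*^2)\rceil.$$

Then

$$\ell\le C\lambda,\qquad\log M\le Ck\lambda,\qquad 2\le p\le Ck\lambda^2.\tag{5.1}$$

A *martingale difference sequence* is a sequence $(n_i)_{i<N}$ with $n_i$ measurable for $\mathcal F_{i+1}$ and $\mathbb E_in_i=0$. One such sequence is $\xi_i=\phi_i(U_{i+1})-U_i$.

A *state* consists of:

- a martingale difference sequence $\mu$ with $|\mu_i|\le2$;
- a dictionary $\mathcal A$ of at most $A_*$ adapted processes with values in the unit ball, indexed by a deterministic set;
- a distinguished member $\bar a\in\mathcal A$.

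Put $n=\xi-\mu$. For $B\ne B_0$, let $a^B\in\mathcal A$ minimize $|a-U|_B$, and let $a^{B_0}=\bar a$. These choices may depend on the future and are used only in the analysis. The two errors of the state are

$$\mathcal E=\sum_{i<N}\mathbb E|n_i|^2,\qquad\mathcal I=\sum_B\mathbb E\beta_B^2,\qquad\text{where }\beta_B=|a^B-U|_B.$$

### 5.2. A norm in which martingales are small

For a block $B$, a time $j\in B$ and $a,a'\in\mathcal A$, define the *test*

$$\tau_i=\mathbf 1_{\{i\ge j\}}\,\frac{a_i-a'_i}{\rho_i},\qquad\rho_i=\max_{s\in B,\,s\le i}|a_s-a'_s|,\qquad i\in B,$$

with $0/0=0$. Tests are adapted and satisfy $|\tau_i|\le1$.

Let $T_Br$ be the vector of the numbers $\sum_{i\in B}\langle\tau_i,r_i\rangle$, as $(j,a,a')$ varies. It has at most $2^p$ coordinates, so

$$|T_Br|_\infty\le|T_Br|_p\le2|T_Br|_\infty.\tag{5.2}$$

On $(\mathbb R^k)^B$ define

$$\|r\|_B^2=|r|^2+\sum_{B'\subseteq B}|T_{B'}r|_p^2,\qquad\mathcal H_B(r)=\tfrac12\|r\|_B^2,$$

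where the sum is over blocks. Let $\|\cdot\|_B^*$ be the dual norm. Since $\|r\|_B\ge|r|$, we have $\|x\|_B^*\le|x|$.

**Lemma 5.1.**

(i) *$\|r\|_B^2\le9N|r|^2$, $\ \|r\mathbf 1_{[j,\infty)}\|_B\le2\|r\|_B$, and $|x|_B\le3\sqrt\ell\,\|x\|_B^*$.*

(ii) *$\|a-a'\|_B^*\le|a-a'|_B$ for $a,a'\in\mathcal A$.*

(iii) *$(\|U-a^B\|_B^*)^2\le7\sum_{B'\subseteq B}\beta_{B'}^2$.*

(iv) *Every square integrable martingale difference sequence $G$ satisfies $\mathbb E\|G\|_B^2\le4p\ell\sum_{i\in B}\mathbb E|G_i|^2$.*

(v) *$\mathcal H_B$ is convex and its gradient is $9pN$-Lipschitz. Moreover, $\langle\nabla\mathcal H_B(r),r\rangle=\|r\|_B^2$ and $\|\nabla\mathcal H_B(r)\|_B^*=\|r\|_B$.*

*Proof.* (i) By (5.2), $|T_{B'}r|_p^2\le4|B'|\sum_{i\in B'}|r_i|^2$. Summing over the generations gives the first bound. Multiplying $r$ by $\mathbf 1_{[j,\infty)}$ turns each coordinate of $T_{B'}r$ into another coordinate or into zero, so (5.2) gives the second. A unit vector supported at a single time has squared norm at most $1+4\ell$, which gives the third by duality.

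(ii) The sequence $\rho_i$ is nondecreasing. With $\rho=0$ before $B$, Abel summation gives

$$\sum_{i\in B}\langle a_i-a_i',r_i\rangle=\sum_{j\in B}(\rho_j-\rho_{j-1})\sum_{i\in B,\,i\ge j}\Big\langle\frac{a_i-a_i'}{\rho_i},r_i\Big\rangle\le|a-a'|_B\,|T_Br|_p.\tag{5.3}$$

(iii) Write $B'_+$ for the parent of $B'$. For $i\in B$,

$$U_i-a^B_i=\big(U_i-a_i^{\{i\}}\big)+\sum_{i\in B'\subsetneq B}\big(a_i^{B'}-a_i^{B'_+}\big).$$

Apply (5.3) on each $B'$ to get

$$\langle U-a^B,r\rangle\le\sum_{i\in B}\beta_{\{i\}}|r_i|+\sum_{B'\subsetneq B}(\beta_{B'}+\beta_{B'_+})|T_{B'}r|_p.$$

Conclude by the Cauchy–Schwarz inequality, noting that a block has at most two children.

(iv) Tests are adapted. Hence $T_{B'}G$ is a sum of martingale differences whose $\ell^p$ norms are at most $2|G_i|$. By (A.2),

$$\mathbb E|T_{B'}G|_p^2\le4(p-1)\sum_{i\in B'}\mathbb E|G_i|^2.$$

Each time belongs to $\ell$ blocks, and (iv) follows.

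(v) By (A.1) and (i),

$$\mathcal H_B(r+r')\le\mathcal H_B(r)+\langle\nabla\mathcal H_B(r),r'\rangle+\tfrac{9pN}2|r'|^2.$$

For a convex function, this implies the Lipschitz bound on the gradient. The two identities hold for one half of any differentiable squared norm. ∎

### 5.3. The penalized pathwise recursion

Fix $\omega$, a block $B$ and a terminal value $w\in\mathbb R^k$. For $r\in(\mathbb R^k)^B$, define $y=y(w,r)$ by

$$y_{e(B)}=w,\qquad y_i=\phi_i(y_{i+1})-\mu_i-r_i,\quad i\in B.$$

On $B$ we have $U=y(U_{e(B)},n)$.

Let $D=y(w,r)-y(w',r')$. Nonexpansiveness gives $|D_i+r_i-r_i'|\le|D_{i+1}|$. Squaring and summing, we obtain for every $j\in B$

$$|D_j|^2+\sum_{i\in B,\,i\ge j}\Big(|r_i-r_i'|^2+2\langle D_i,r_i-r_i'\rangle\Big)\le|w-w'|^2.\tag{5.4}$$

**Lemma 5.2.** *Given $a\in\mathcal A$ and $\kappa\ge1$, one can compute $r$ and $y=y(w,r)$ such that*

$$|y-a-\kappa\nabla\mathcal H_B(r)|\le\delta,\tag{5.5}$$

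*using at most $C(\kappa pN)^2(\lambda+\log(\kappa p))$ evaluations of $y(w,\cdot)$ and $\nabla\mathcal H_B$.*

*Proof.* Put $F(r)=a+\kappa\nabla\mathcal H_B(r)-y(w,r)$. By (5.4) and convexity,

$$\langle F(r)-F(r'),r-r'\rangle\ge\tfrac12|r-r'|^2.$$

The map $y(w,\cdot)$ is $N$-Lipschitz, so $F$ is Lipschitz with constant $L_F=10\kappa pN$. Therefore $r\mapsto r-F(r)/(2L_F^2)$ is a contraction with factor $(1-1/(4L_F^2))^{1/2}$. Since $|F(0)|\le4\sqrt N$, its fixed point has norm at most $8\sqrt N$. Iterate from $0$ until $|F(r)|\le\delta$. ∎

Fix $\kappa\ge1$, to be chosen below. For each block $B$ and each $w\in\mathbb G$, run Lemma 5.2 with every $a\in\mathcal A$. Keep the output with the smallest $\|r\|_B$, breaking ties by index, and call its trajectory $y^{B,w}$.

**Lemma 5.3.** *If $|w-U_{e(B)}|\le\delta$, then*

$$|y^{B,w}-U|_B^2\le C\sqrt\ell\,\Big(\kappa\|n\|_B^2+\kappa^{-1}\sum_{B'\subseteq B}\beta_{B'}^2+\kappa\delta^2\Big).$$

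*Proof.* We drop the subscript $B$ from $\|\cdot\|_B$ and $\|\cdot\|_B^*$. Set

$$Q=\|U-a^B\|^*+\delta,\qquad S=\|n\|+Q/\kappa+\delta.$$

First consider the output $(y,r)$ for $a=a^B$. By (5.5),

$$y-U=\kappa\nabla\mathcal H_B(r)+x,\qquad\|x\|^*\le Q.\tag{5.6}$$

By (5.4), $\langle y-U,r-n\rangle\le\delta^2/2$. Lemma 5.1(v) then gives

$$\|r\|^2\le\|r\|\,\|n\|+\frac Q\kappa(\|r\|+\|n\|)+\frac{\delta^2}2\le S\|r\|+S^2.$$

Thus $\|r\|\le2S$.

Now let $(\hat y,\hat r)$ be the selected output, obtained with $a=\hat a$. By the selection rule, $\|\hat r\|\le2S$. Write

$$D=\hat y-U=(\hat a-a^B)+\hat x,\qquad\hat x=(\hat y-\hat a)-(U-a^B).$$

By (5.5), $\|\hat x\|^*\le2\kappa S+Q\le3\kappa S$. Parts (ii) and (i) of Lemma 5.1 give

$$\|D\|^*\le|\hat a-a^B|_B+\|\hat x\|^*\le|D|_B+|\hat x|_B+\|\hat x\|^*\le|D|_B+12\sqrt\ell\,\kappa S.$$

Also, $\|(\hat r-n)\mathbf 1_{[j,\infty)}\|\le6S$ for every $j$. Taking the maximum over $j$ in (5.4), we get

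$$|D|_B^2\le S^2+12S\big(|D|_B+12\sqrt\ell\,\kappa S\big).$$

Hence $|D|_B^2\le C\sqrt\ell\,\kappa S^2$. Lemma 5.1(iii) completes the proof. ∎

The dictionary errors appear in Lemma 5.3 with the small factor $\kappa^{-1}$. To benefit from this, we must turn the trajectories $y^{B,w}$ into adapted processes.

### 5.4. From anticipating to adapted trajectories

Enlarge $\omega$ as in Section 4.2. Let $y=y(\omega)$ take values in $[-1,1]^{B\times\{1,\dots,k\}}$. Let $P_i$ be its conditional law given $\mathcal F_i$, and let $\hat P_i$ be the empirical law of the $M$ resampled values used in (4.1).

A *label* is a list of at most $\nu$ *corrections* $(i,q,\pm)$, with $i\in B$ and $1\le q\le k$. Each label $\mathbf c$ defines a process $a^{\mathbf c}$ on $B$, as follows. Scan the positions $(i,q)$ in lexicographic order, keeping a box $\mathsf C$ that is initially the whole space. At position $(i,q)$:

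1. Let $x$ be the smallest point of $[-1,1]$ such that $\hat P_i(\mathsf C\cap\{v_{i,q}>x\})\le\frac12\hat P_i(\mathsf C)$. By minimality, the same inequality holds with $\{v_{i,q}<x\}$.
2. If the first unread correction in $\mathbf c$ is $(i,q,\pm)$, read it, replace $\mathsf C$ by $\mathsf C\cap\{\pm(v_{i,q}-x)>0\}$, and return to step 1.
3. Otherwise set $a^{\mathbf c}_{i,q}=x$ and move to the next position.

Each $a^{\mathbf c}$ is $(\mathcal F'_i)$-adapted, and there are at most $(2kN+1)^\nu$ labels. Below, $|\cdot|_\infty$ is the maximum over all positions.

**Lemma 5.4.** *For every $\rho>0$,*

$$\mathbb P\Big(|y-U|_\infty\le\rho,\ \min_{\mathbf c}|a^{\mathbf c}-U|_\infty>\rho\Big)\le\frac{\delta^2}{|\mathbb G|}.$$

*Proof.* Run the scan with corrections chosen as follows, until $\nu$ of them have been made. Make the correction $(i,q,+)$ if $U_{i,q}>x+\rho$, and $(i,q,-)$ if $U_{i,q}<x-\rho$. Since $U$ is adapted, this run is $(\mathcal F_i')$-adapted.

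If fewer than $\nu$ corrections occur, their list is a label $\mathbf c$ with $|a^{\mathbf c}-U|_\infty\le\rho$. Moreover, on the event $|y-U|_\infty\le\rho$, no correction ever removes $y$ from the box.

Let $\mathsf C_j$ be the box after $j$ corrections. Let $\pi_j$ be the probability that at least $j$ corrections occur and $y\in\mathsf C_j$. The probability in the statement is at most $\pi_\nu$.

Put $\alpha_i=\sup_{\mathsf C}|\hat P_i(\mathsf C)-P_i(\mathsf C)|$, the supremum being over boxes. Let $\Omega_i\in\mathcal F_i'$ be the event that correction $j+1$ occurs at time $i$. On this event, $\mathsf C_j$ and $\mathsf C_{j+1}$ are $\mathcal F'_i$-measurable, and step 1 gives

$$P_i(\mathsf C_{j+1})\le\tfrac12P_i(\mathsf C_j)+\tfrac32\alpha_i.$$

The conditional law of $y$ given $\mathcal F_i'$ is still $P_i$. Taking expectations on $\Omega_i$ and summing over $i$ therefore gives

$$\pi_{j+1}\le\tfrac12\pi_j+\tfrac32\sum_i\mathbb E\alpha_i.$$

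By (A.3), $\mathbb E\alpha_i\le C\sqrt{kN/M}$. Hence $\pi_\nu\le2^{-\nu}+CN\sqrt{kN/M}$. This is at most $\delta^2/|\mathbb G|$ by the choice of $\nu$ and $M$. ∎

Apply this construction to each $\Pi_1y^{B,w}$, where the projection acts at each time. Project the resulting processes by $\Pi_1$ and extend them by zero outside $B$. The *new dictionary* $\mathcal A'$ consists of all these processes together with the new distinguished member

$$\bar a'_i=\hat{\mathbb E}_i\big[\Pi_1y_i^{B_0,0}\big].$$

It has at most $A_*$ members. Primes will denote the errors of the new state.

**Proposition 5.5.** *There is an absolute constant $C_1\ge1$ such that, with $\kappa=2C_1k\ell^{3/2}$ and $\Lambda=2C_1^2k^2\ell^4p$,*

$$\mathcal I'\le\tfrac12\mathcal I+\Lambda(\mathcal E+N\delta^2).$$

*Proof.* Let $B\ne B_0$, and put $\Delta_B=\min_{w\in\mathbb G}|y^{B,w}-U|_B$. Let $\Delta'_B\le2$ be the minimum of $|a^{\mathbf c}-U|_\infty$ over all $w$ and all labels for this block.

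Projection by $\Pi_1$ does not increase the distance to $U_i$. Lemma 5.4 and a union bound over $w$ therefore give

$$\mathbb P(\Delta_B'>\rho)\le\mathbb P(\Delta_B>\rho)+\delta^2.$$

Integrating against $2\rho\,d\rho$ on $[0,2]$, we obtain

$$\mathbb E\beta_B'^2\le k\,\mathbb E\Delta_B'^2\le k(\mathbb E\Delta_B^2+4\delta^2).$$

For $B_0$, put $\Delta_{B_0}=|y^{B_0,0}-U|_{B_0}$, and recall that $U_N=0$. Then

$$\big|\mathbb E_i[\Pi_1y_i^{B_0,0}]-U_i\big|\le\mathbb E_i\Delta_{B_0}.$$

Doob's inequality and the variance of a sample mean give $\mathbb E\beta_{B_0}'^2\le8\,\mathbb E\Delta_{B_0}^2+2N/M$.

Now apply Lemmas 5.3 and 5.1(iv), and sum over $B$. Each time, and each block $B'$, is contained in at most $\ell$ blocks. Thus, for every $\kappa\ge1$,

$$\mathcal I'\le C_1k\sqrt\ell\,\big(\kappa p\ell^2\mathcal E+\kappa^{-1}\ell\,\mathcal I+\kappa N\delta^2\big).$$

The stated choice of $\kappa$ gives the result. ∎

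### 5.5. Improving the martingale

Set

$$\bar\kappa=112\Lambda,\qquad\eta=(32p\ell\bar\kappa)^{-1}.$$

Run Lemma 5.2 with the old dictionary, on $B_0$, with $w=0$, $a=\bar a$ and parameter $\bar\kappa$. Let $(y,r)$ be the output, and put $v_i=\phi_i(y_{i+1})$. Define

$$\mu_i'=(1-\eta)\mu_i+\eta\big(\hat{\mathbb E}_{i+1}v_i-\check{\mathbb E}_iv_i\big).$$

This is a martingale difference sequence for $(\mathcal F_i')$, and $|\mu_i'|\le2$. So $(\mu',\mathcal A',\bar a')$ is again a state.

**Lemma 5.6.** $\ \mathcal E'\le(1-\eta)\mathcal E+\dfrac{\eta}{8\Lambda}\,\mathcal I+7\eta\delta^2.$

*Proof.* All norms refer to $B_0$. Let $(\mathsf Dx)_i=\mathbb E_{i+1}x_i-\mathbb E_ix_i$. The operator $\mathsf D$ is the orthogonal projection in $L^2$ onto martingale difference sequences, and it annihilates adapted sequences. Since $v=y+\mu+r$,

$$G:=\mathsf Dv-\mu=\mathsf D(y-U+r)=\mathsf D(y-\bar a+r).$$

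We have $\mu'=\mu+\eta G+\eta\chi$, where the sampling error $\chi$ is centred given $\omega$ and satisfies $\mathbb E|\chi|^2\le4N/M\le4\delta^2$. Therefore

$$\mathcal E'\le\mathcal E-2\eta\,\mathbb E\langle G,n\rangle+\eta^2\,\mathbb E|G|^2+4\eta^2\delta^2.\tag{5.7}$$

Put $Q=\|U-\bar a\|^*+\delta$. The decomposition (5.6) holds with $\bar\kappa$, and gives

$$2\langle y-U,r\rangle\ge2\bar\kappa\|r\|^2-2Q\|r\|\ge\bar\kappa\|r\|^2-Q^2/\bar\kappa.$$

The terminal values of $y$ and $U$ agree, so (5.4) gives $|r-n|^2+2\langle y-U,r-n\rangle\le0$. After rearranging,

$$2\langle y-U+r,n\rangle\ge|n|^2+2\langle y-U,r\rangle.$$

Taking expectations and using $\mathsf Dn=n$, we obtain

$$2\,\mathbb E\langle G,n\rangle\ge\mathcal E+\bar\kappa\,\mathbb E\|r\|^2-\mathbb EQ^2/\bar\kappa.\tag{5.8}$$

Next let $x=y-\bar a+r$. By (5.5), $\|x\|^*\le2\bar\kappa\|r\|+\delta$. By Lemma 5.1(iv),

$$\mathbb E|G|^2=\mathbb E\langle x,G\rangle\le\big(\mathbb E(\|x\|^*)^2\big)^{1/2}\big(4p\ell\,\mathbb E|G|^2\big)^{1/2}.$$

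Hence $\mathbb E|G|^2\le32p\ell\bar\kappa^2\,\mathbb E\|r\|^2+8p\ell\delta^2$. By the choice of $\eta$,

$$\eta^2\,\mathbb E|G|^2\le\eta\bar\kappa\,\mathbb E\|r\|^2+\eta\delta^2.\tag{5.9}$$

Insert (5.8) and (5.9) into (5.7). The terms containing $\|r\|$ cancel. Finally, $\mathbb EQ^2\le14\,\mathcal I+2\delta^2$ by Lemma 5.1(iii). ∎

### 5.6. Proof of Theorem 4.2

Start from $\mu=0$ and $\mathcal A=\{0\}$, for which $\mathcal E\le N$ and $\mathcal I\le2N$. Repeat the passage from $(\mu,\mathcal A,\bar a)$ to $(\mu',\mathcal A',\bar a')$. At each stage, the enlarged sequence becomes the new $\omega$.

*Accuracy.* Put $\theta=\eta/(2\Lambda)$ and $\Phi=\mathcal E+\theta\mathcal I$. Proposition 5.5 and Lemma 5.6 give

$$\Phi'\le(1-\eta/2)\mathcal E+\tfrac34\theta\mathcal I+8\eta N\delta^2\le(1-\eta/2)\Phi+8\eta N\delta^2.$$

Initially $\Phi\le3N$. After $J=\lceil4\lambda/\eta\rceil$ stages we therefore have $\Phi\le19N\delta^2$. By (5.1),

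$$J\le Ck^2\ell^5p^2\lambda\le Ck^4\lambda^{10},\qquad\theta^{-1}\le Ck^4\ell^9p^3\le Ck^7\lambda^{15}.$$

Let $\tilde U$ be the final distinguished member. Then

$$\mathbb E\max_{i<N}|\tilde U_i-U_i|^2\le\mathcal I\le CNk^7\lambda^{15}\delta^2\le CNk^7\delta.$$

Choose $\delta=c(\varepsilon/(kN))^7$ with a small absolute constant $c$. The error is then at most $\varepsilon^2$, and $\lambda\le C\log(2kN/\varepsilon)$.

*Cost.* Let $\mathcal C_j$ bound the cost of drawing the sequence $\omega$ of stage $j$ and computing the state from it. Stage $j+1$ draws at most $CNM$ copies of that sequence and evaluates the old state on at most $CNM$ spliced sequences.

On each spliced sequence it runs Lemma 5.2 for all triples $(B,w,a)$, and once more with $\bar\kappa$. It then carries out the scans of Section 5.4. The numbers of grid points, dictionary members, tests, labels, samples and iterations are each at most $e^{Ck\lambda^2}$. Consequently,

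$$\mathcal C_{j+1}\le CNM\big(\mathcal C_j+\mathcal Ce^{Ck\lambda^2}\big).$$

Since $\log(NM)\le Ck\lambda$, we conclude that $\mathcal C_J\le\mathcal C\exp(CJk\lambda)\le\mathcal C\exp(Ck^5\lambda^{11})$. ∎

## 6. Convergence and cost of the full scheme

### 6.1. Proof of Theorem 4.1

Fix an adapted sequence $\zeta$ and consider the scheme (4.2). Put $c_i=\Gamma^{i-N}/R$, and define

$$\phi_i(v)=c_i\psi_i(v/c_{i+1})\quad(i<N-1),\qquad\phi_{N-1}\equiv c_{N-1}\psi_{N-1}(g(X_N)).$$

These maps are nonexpansive and take values in the unit ball. The solution of (1.3) is $U_i=c_i\mathcal Y_i$ for $i<N$.

Apply Theorem 4.2 with accuracy $he^{-(L+1)T}/R$, and undo the scaling. We obtain an adapted sequence $\tilde{\mathcal Y}$, with $\tilde{\mathcal Y}_N=g(X_N)$, such that

$$\mathbb E\max_i|\tilde{\mathcal Y}_i-\mathcal Y_i|^2\le h^2.$$

Resample once more, with $M'=\lceil dR^2h^{-2}\rceil$ copies, and set

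$$\zeta_i'=h^{-1}\hat{\mathbb E}_i\big[\psi_i(\tilde{\mathcal Y}_{i+1})\Delta W_i^*\big].$$

This sequence is adapted to the enlarged filtration. Bessel's inequality and the bound $|\psi_i|\le R$ give

$$h\,\mathbb E|\zeta'_i-\mathcal Z_i|^2\le2\Gamma^2h^2+2dR^2/M'\le Ch^2.$$

By Proposition 4.3,

$$\mathcal N(\zeta')\le2\mathcal N(\mathcal Z)+Ch\le\tfrac12\mathcal N(\zeta)+K^Ch^{1/2}.$$

Start from $\zeta=0$, for which $\mathcal N(\zeta)\le K^C$, and apply the step $\zeta\mapsto\zeta'$ a total of $\log_2N$ times. The final sequence $\tilde Z$ satisfies $\mathcal N(\tilde Z)\le K^Ch^{1/2}$. Let $\tilde Y$ be the sequence $\tilde{\mathcal Y}$ computed with $\zeta=\tilde Z$. Propositions 4.3 and 3.1 give

$$\mathrm{ERR}^2\le K^Ch^{1/2}.$$

We can therefore choose a power of four $N\le(K/\varepsilon)^C$ that satisfies the restrictions of Section 4.3 and gives $\mathrm{ERR}\le\varepsilon$.

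For $\zeta=0$, the maps $\phi_i$ are admissible with cost $(K/\varepsilon)^C$. Each step $\zeta\mapsto\zeta'$ uses Theorem 4.2 and one resampling. It thus multiplies the admissibility cost by at most $\exp(Ck^5\log^{11}(K/\varepsilon))$. There are at most $C\log(K/\varepsilon)$ steps, which proves the cost bound. ∎

### 6.2. Further remarks

If $f$ does not depend on $z$, the term $\mathcal N(\zeta)$ disappears from Proposition 4.3. One step $\zeta\mapsto\zeta'$ then suffices, and the exponent $12$ in Theorem 4.1 becomes $11$.

Theorem 4.2 uses neither a Markov property nor any regularity in the noise. It therefore also applies to bounded discrete-time schemes with path-dependent data, and to schemes that project onto a random closed convex set at each step.

We have not tried to optimize the exponents. Our argument does not yield a polynomial bound, because every stage of Section 5 branches into a polynomial number of paths.

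## Appendix: Two classical inequalities

**Smoothness of $\ell^p$.** For $p\ge2$, the function $\varphi(x)=\frac12|x|_p^2$ is convex and continuously differentiable on $\mathbb R^n$, and

$$\varphi(x+x')\le\varphi(x)+\langle\nabla\varphi(x),x'\rangle+(p-1)\varphi(x').\tag{A.1}$$

See Pinelis (1994). Taking conditional expectations successively, square integrable martingale differences $x_i$ satisfy

$$\mathbb E\Big|\sum_ix_i\Big|_p^2\le(p-1)\sum_i\mathbb E|x_i|_p^2.\tag{A.2}$$

**Empirical measures of boxes.** Products of intervals in $\mathbb R^n$ form a class of Vapnik–Chervonenkis dimension $2n$. Hence the empirical law $\hat P$ of $M$ independent samples from any law $P$ satisfies

$$\mathbb E\sup_{\mathsf C\text{ box}}|\hat P(\mathsf C)-P(\mathsf C)|\le C\sqrt{n/M},\tag{A.3}$$

with an absolute constant $C$. See Devroye and Lugosi (2001), Chapters 3 and 4.
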